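\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hev}{\widehat{\ev}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title[A short proof of the moritability theorem]
{A short proof of the Beck-type theorem for a Morita context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moritability theorem of Brzezi\'nski, Vazquez Marquez and Vercruysse
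characterises the double adjunctions whose comparison functor is an
equivalence. A short, self-contained proof of this theorem is given. It is
based on one identity. This identity shows that cocones under the diagrams
occurring in the theorem are the same as morphisms into values of the
comparison functor, and that the coequaliser condition of the theorem selects
the isomorphisms among them. No adjoint of the comparison functor is
constructed, and no colimit is computed in the Eilenberg-Moore category. The
proof applies unchanged to any number of adjunctions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Beck's theorem \cite{Beck} recognises categories of algebras among the domains
of right adjoint functors. The work of B\"ohm and Menini on pre-torsors
\cite{BM} drew attention to \emph{double adjunctions}, in which two right
adjoints $R_A$, $R_B$ are defined on one category $\Zz$. Brzezi\'nski, Vazquez
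Marquez and Vercruysse \cite{BVV} attached to these data a Morita context, an
Eilenberg-Moore category $\Ee$ and a comparison functor $K:\Zz\to\Ee$. Their
main result \cite[Theorem~3.6.7]{BVV} states that $K$ is an equivalence exactly
when $\Zz$ has colimits of certain six-object diagrams, and the pair
$(R_A,R_B)$ reflects isomorphisms and converts these colimits into
coequalisers.

We know of two earlier routes to the full theorem. In \cite{BVV} the colimits
are assembled into a functor. This is shown to be left adjoint to $K$ by
constructing a unit and a counit and checking the triangular identities. The
unit and the counit are then inverted by two comparisons of coequalisers, and
necessity requires a further computation of colimits in $\Ee$. The second route
is due to Lack \cite{Lack}, who identified Morita contexts with certain lax
functors and so placed the theorem within Street's monadicity theory for lax
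functors \cite{Street}. In Lack's account, on which we rely for this comparison,
one takes Street's criterion for $K$ to be an isomorphism, adapts it to
equivalences, and inspects its proof to restrict the class of colimits. There
is also a reduction to the classical Beck theorem \cite[Section~5.3]{BVV}, but
it assumes that binary coproducts exist and are preserved.

The purpose of this note is to give a direct proof. We transpose the equations
of an \emph{arbitrary} cocone, before any colimit is assumed to exist. The
result is the identity \eqref{eq.key}. It says that a cocone with vertex $Z$
under the diagram of an object $\X$ of $\Ee$ is a morphism $\X\to KZ$. Its
diagonal part shows that the cocone yields coequalisers exactly when this
morphism is invertible. Both implications of the theorem follow in a few lines.

The tools are classical. For one adjunction, Lemma~\ref{lem.cocone} is the
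bijection behind Beck's construction of a left adjoint to the comparison
functor \cite[Theorem~1]{Beck}. Lemma~\ref{lem.coeq} uses the split coequaliser
of an algebra \cite[Section~3.3]{BW}, as \cite[Lemma~3.6.6]{BVV} does for
colimit cocones. The last step of the proof is an objectwise form of the
familiar fact that a functor which reflects isomorphisms and has a fully
faithful left adjoint is an equivalence. The indexed notation comes from the lax
functor viewpoint of \cite{Street} and \cite{Lack}. The contribution of this
note is the reduction of the whole theorem to \eqref{eq.key}.

The note is arranged as follows. Section~\ref{sec.def} contains the definitions
of $\Ee$ and $K$. The theorem is proved in Section~\ref{sec.Beck}.
Section~\ref{sec.rem}, on which the proof does not depend, restates the
criterion in terms of preservation of colimits and extends it to families of
adjunctions.

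Indices $i,j,k$ range over $\{A,B\}$. We write $FX$ for the value of a functor,
$\alpha X$ for a component of a natural transformation, $\circ$ for composition
of morphisms and $1$ for any identity morphism. Beyond the basic properties of
adjunctions and colimits, we use only the fact that a functor is an equivalence
if and only if it is fully faithful and essentially surjective
\cite[Section~IV.4, Theorem~1]{MacLane}.

\section{Double adjunctions and their Eilenberg-Moore categories}\label{sec.def}
This section sets out the notions of \cite{BVV} needed to state the theorem, in
a notation which treats both adjunctions at once.

\subsection{Double adjunctions and transposes}
A \emph{double adjunction} on categories $\Xx_A$ and $\Xx_B$ consists of a
category $\Zz$ and functors $R_i:\Zz\to\Xx_i$ with left adjoints $L_i$, units
$\eta^i$ and counits $\eps^i$. One double adjunction is fixed throughout.

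The \emph{transpose} of $c:L_iW\to Z$ is
$c^\sharp=R_ic\circ\eta^iW:W\to R_iZ$. Transposition is a bijection
$\Zz(L_iW,Z)\to\Xx_i(W,R_iZ)$, and it obeys the usual rules
\begin{equation}\label{eq.rules}
(h\circ c\circ L_ig)^\sharp=R_ih\circ c^\sharp\circ g,\qquad
(\eps^iZ)^\sharp=1,\qquad
c=\eps^iZ\circ L_ic^\sharp .
\end{equation}

\subsection{The Eilenberg-Moore category}\label{sec.EM}
The \emph{Morita context} $\TT$ of the double adjunction consists of the four
functors $R_iL_j$, the eight natural transformations $R_i\eps^jL_k$ and the two
units $\eta^i$. Its \emph{Eilenberg-Moore category} $\Ee=(\Xx_A,\Xx_B)^\TT$ has
as objects the families $\X=(X_i,\rho_{ij})$ of objects $X_i\in\Xx_i$ and
morphisms $\rho_{ij}:R_iL_jX_j\to X_i$ such that, for all $i,j,k$,
\begin{equation}\label{eq.obj}
\rho_{ii}\circ\eta^iX_i=1,\qquad
\rho_{ij}\circ R_iL_j\rho_{jk}=\rho_{ik}\circ R_i\eps^jL_kX_k .
\end{equation}
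A morphism $f:\X\to\X'$ is a pair of morphisms $f_i:X_i\to X'_i$ such that, for
all $i,j$,
\begin{equation}\label{eq.mor}
f_i\circ\rho_{ij}=\rho'_{ij}\circ R_iL_jf_j .
\end{equation}
Such an $f$ is invertible if and only if both $f_i$ are. Indeed, composing
\eqref{eq.mor} with $f_i^{-1}$ on the left and $R_iL_jf_j^{-1}$ on the right
gives \eqref{eq.mor} for the inverses.

\begin{remark}
This is the category of \cite[Section~3.2]{BVV}. There the functors $R_AL_A$,
$R_BL_B$, $R_AL_B$, $R_BL_A$ are called $A$, $B$, $T$, $\hT$, and
$$
(X_A,\,X_B,\,\rho_{AA},\,\rho_{BB},\,\rho_{AB},\,\rho_{BA})
=(X,\,Y,\,\rho^X,\,\rho^Y,\,v,\,w).
$$
The unit laws and the cases $i=j=k$ of \eqref{eq.obj} make $X$ and $Y$ algebras.
The cases $i=j\neq k$ make $v$ and $w$ algebra morphisms. The cases $i=k\neq j$
are the two squares involving $\ev=R_A\eps^BL_A$ and $\hev=R_B\eps^AL_B$, and
the cases $i\neq j=k$ are the two squares involving the right actions on $T$
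and $\hT$. The four instances of \eqref{eq.mor} are the four squares required of
a morphism.
\end{remark}

\subsection{The comparison functor}
The \emph{comparison functor} $K:\Zz\to\Ee$ is given by
$$
KZ=(R_iZ,\,R_i\eps^jZ),\qquad Kh=(R_Ah,\,R_Bh).
$$
The unit laws for $KZ$ are triangular identities. The second equation in
\eqref{eq.obj} for $KZ$ and equation \eqref{eq.mor} for $Kh$ are the images
under $R_i$ of the naturality squares of $\eps^j$ at $\eps^kZ$ and at $h$,
respectively.

\begin{definition}
The pair $(R_A,R_B)$ is \emph{moritable} if $K$ is an equivalence. It
\emph{reflects isomorphisms} if a morphism $h$ of $\Zz$ is invertible whenever
$R_Ah$ and $R_Bh$ both are.
\end{definition}

Since invertibility in $\Ee$ is tested on components, the pair $(R_A,R_B)$
reflects isomorphisms if and only if $K$ does.

\section{The Beck-type theorem}\label{sec.Beck}
In this section we describe all cocones under the diagrams that occur in the
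theorem, and then deduce the theorem from this description.

\subsection{From cocones to morphisms}
Fix an object $\X=(X_i,\rho_{ij})$ of $\Ee$. Let $\Delta\X$ be the diagram in
$\Zz$ formed by the two objects $L_AX_A$, $L_BX_B$ and the four spans
$$
L_iX_i\xleftarrow{\ \ L_i\rho_{ij}\ \ }L_iR_iL_jX_j
\xrightarrow{\ \ \eps^iL_jX_j\ \ }L_jX_j
$$
between them; for $i=j$ the span is a parallel pair. This is the six-object
diagram of \cite[Section~3.6]{BVV}. A cocone under $\Delta\X$ with vertex $Z$
amounts to a pair $c=(c_i:L_iX_i\to Z)$ such that, for all $i,j$,
\begin{equation}\label{eq.cocone}
c_i\circ L_i\rho_{ij}=c_j\circ\eps^iL_jX_j .
\end{equation}
We write $c^\sharp=(c_A^\sharp,c_B^\sharp)$.

\begin{lemma}\label{lem.cocone}
For any pair $c=(c_i:L_iX_i\to Z)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $c$ is a cocone under $\Delta\X$;
\item for all $i,j$,
\begin{equation}\label{eq.key}
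c_i^\sharp\circ\rho_{ij}=R_ic_j\,;
\end{equation}
\item $c^\sharp$ is a morphism $\X\to KZ$ in $\Ee$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the first two rules in \eqref{eq.rules}, the two sides of \eqref{eq.key} are
the transposes, under $L_i\dashv R_i$, of the two sides of \eqref{eq.cocone}.
By the third rule, $R_ic_j=R_i\eps^jZ\circ R_iL_jc_j^\sharp$, so \eqref{eq.key}
is also equation \eqref{eq.mor} for $c^\sharp:\X\to KZ$.
\end{proof}

Thus $c\mapsto c^\sharp$ is a bijection from the cocones with vertex $Z$ onto
$\Ee(\X,KZ)$. It satisfies $(h\circ c)^\sharp=Kh\circ c^\sharp$ by
\eqref{eq.rules}. Consequently, \emph{a cocone $d$ with vertex $D$ is a colimit
of $\Delta\X$ if and only if the map}
\begin{equation}\label{eq.univ}
\Zz(D,Z)\longrightarrow\Ee(\X,KZ),\qquad h\longmapsto Kh\circ d^\sharp,
\end{equation}
\emph{is bijective for every $Z$.}

\begin{lemma}\label{lem.coeq}
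Let $c$ be a cocone under $\Delta\X$. For each $i$, the morphism $R_ic_i$ is a
coequaliser of
\begin{equation}\label{eq.pair}
R_iL_i\rho_{ii},\ R_i\eps^iL_iX_i\ :\ R_iL_iR_iL_iX_i
\rightrightarrows R_iL_iX_i
\end{equation}
if and only if $c_i^\sharp$ is invertible.
\end{lemma}

\begin{proof}
We omit the index $i$. By \eqref{eq.obj}, $\rho$ is a split epimorphism which
coequalises the pair \eqref{eq.pair}. Any $g$ which coequalises this pair
factors through $\rho$, since the naturality of $\eta$ and a triangular identity
give
$$
g\circ\eta X\circ\rho=g\circ RL\rho\circ\eta RLX
=g\circ R\eps LX\circ\eta RLX=g .
$$
Hence $\rho$ is a coequaliser of \eqref{eq.pair}. By \eqref{eq.key},
$Rc=c^\sharp\circ\rho$, and this is a coequaliser of the same pair exactly when
$c^\sharp$ is invertible.
\end{proof}

\subsection{The moritability criterion}
The remaining condition of the theorem is that of
\cite[Definition~3.6.5]{BVV}.

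\begin{definition}
Suppose that every $\Delta\X$ has a colimit. The pair $(R_A,R_B)$
\emph{converts colimits into coequalisers} if, for every $\X\in\Ee$ and each
$i$, the morphism $R_id_i$ is a coequaliser of \eqref{eq.pair}, where $d$ is a
colimit cocone of $\Delta\X$.
\end{definition}

The choice of $d$ is immaterial, as two colimit cocones differ by an isomorphism
of their vertices.

\begin{theorem}[Brzezi\'nski, Vazquez Marquez, Vercruysse]\label{thm.main}
For any double adjunction, the following are equivalent:
\begin{enumerate}[(i)]
\item the pair $(R_A,R_B)$ is moritable;
\item $\Delta\X$ has a colimit in $\Zz$ for every $\X\in\Ee$, and $(R_A,R_B)$
reflects isomorphisms and converts colimits into coequalisers.
\end{enumerate}
\end{theorem}

\begin{proof}
$\underline{(i)\Rightarrow(ii)}$. The equivalence $K$ reflects isomorphisms, and
hence so does $(R_A,R_B)$. Given $\X$, choose an isomorphism $\X\to KD$. By
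Lemma~\ref{lem.cocone} it equals $d^\sharp$ for a cocone $d$ under $\Delta\X$.
Since $K$ is fully faithful and $d^\sharp$ is invertible, the maps
\eqref{eq.univ} are bijective, so $d$ is a colimit. By Lemma~\ref{lem.coeq},
each $R_id_i$ is a coequaliser of \eqref{eq.pair}.

$\underline{(ii)\Rightarrow(i)}$. Given $\X$, let $d$ be a colimit cocone of
$\Delta\X$, with vertex $D$. By Lemma~\ref{lem.coeq}, $d^\sharp:\X\to KD$ is
invertible. Thus $K$ is essentially surjective.

Now take $\X=KZ$. The bijection \eqref{eq.univ} provides $e:D\to Z$ with
$Ke\circ d^\sharp=1$. Then $Ke$ is invertible, and so is $e$, because $K$
reflects isomorphisms. For any $Z'$, the composite of bijections
$$
\Zz(Z,Z')\xrightarrow{\ \ -\circ e\ \ }\Zz(D,Z')
\xrightarrow{\ \ K(-)\circ d^\sharp\ \ }\Ee(KZ,KZ')
$$
sends $h$ to $Kh\circ Ke\circ d^\sharp=Kh$. Thus $K$ is fully faithful, and
therefore an equivalence.
\end{proof}

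\section{Remarks on variations and generalisations}\label{sec.rem}

\subsection{Preservation of colimits}
In \cite{Lack} moritability is described through preservation of colimits
rather than their conversion into coequalisers. For the diagrams $\Delta\X$,
identity \eqref{eq.key} shows that the two conditions agree.

\begin{proposition}
Suppose that every $\Delta\X$ has a colimit. Then $(R_A,R_B)$ converts colimits
into coequalisers if and only if $R_A$ and $R_B$ preserve the colimits of all
the $\Delta\X$.
\end{proposition}

\begin{proof}
Fix $\X$ and $i$. The second equation in \eqref{eq.obj} says that
$(\rho_{iA},\rho_{iB})$ is a cocone under $R_i\Delta\X$. Any cocone $(g_A,g_B)$
under $R_i\Delta\X$ factors through it, since
\begin{align*}
g_i\circ\eta^iX_i\circ\rho_{ij}
&=g_i\circ R_iL_i\rho_{ij}\circ\eta^iR_iL_jX_j\\
&=g_j\circ R_i\eps^iL_jX_j\circ\eta^iR_iL_jX_j=g_j .
\end{align*}
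The factorisation is unique because $\rho_{ii}$ is an epimorphism. Hence
$(\rho_{iA},\rho_{iB})$ is a colimit of $R_i\Delta\X$. If $d$ is a colimit of
$\Delta\X$, then $R_id_j=d_i^\sharp\circ\rho_{ij}$ by \eqref{eq.key}. So $R_i$
preserves $d$ exactly when $d_i^\sharp$ is invertible, and Lemma~\ref{lem.coeq}
completes the proof.
\end{proof}

\subsection{Families of adjunctions}
The number of indices plays no part in any of the arguments. Let
$(R_i:\Zz\to\Xx_i)_{i\in I}$ be a family of right adjoints indexed by any set
$I$, and define $\Ee$, $K$ and $\Delta\X$ by the same formulae with
$i,j,k\in I$. The proof of Theorem~\ref{thm.main} then shows, word for word,
that $K$ is an equivalence if and only if every $\Delta\X$ has a colimit and the
family $(R_i)$ jointly reflects isomorphisms and converts colimits into
coequalisers. When $I$ has one element, $\Delta\X$ is the parallel pair
$L\rho,\ \eps LX:LRLX\rightrightarrows LX$, and the statement is Beck's theorem
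for these canonical pairs.

\end{document}
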